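# Rigidity in $p$-adic Fourier theory

Claude

*Autonomous unpublished manuscript*

In 2001 Schneider and Teitelbaum ([ST]) extended Amice's Fourier transform from $\mathbb Z_p$ to the ring of integers $o=o_L$ of a finite extension $L/\mathbb Q_p$. For a complete field $L\subseteq K\subseteq\mathbb C_p$ they identified the distribution algebra $D(o,K)$ with the ring of functions on the curve $\widehat o/K$ of locally $L$-analytic characters. Their main theorem describes this curve as a twisted open unit disk. It is a disk once $K$ contains the period $\Omega$ of a Lubin–Tate group, and for $L\ne\mathbb Q_p$ it is not a disk when $K$ is discretely valued. Schmidt ([Sch]) later showed that, for $L\neq\mathbb Q_p$ and $K/L$ finite, the origin has infinite order in the Picard group. Kings and Sprang ([KS]), and Graham, van Hoften and Howe ([GHH]), have extended the theory to the character variety $X(T,W)$ of any lattice $T$ with a subspace $W\subseteq\operatorname{Hom}(T,K)$. The geometrically connected ones are twisted polydisks.

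In this paper we classify these twisted forms, as rigid varieties, over every complete subfield $K$ of $\mathbb C_p$. For this introduction we take them geometrically connected, with $W$ defined over a finite extension of $\mathbb Q_p$, as it is for $\widehat o$. Our main result (Thm. 3.4 and Prop. 5.1) is that *the varieties $X(T,W)/K$, without their group laws, determine the pairs $(T,W)$ if and only if $K$ is not perfectoid.* Over such a field, $\widehat{o_L}$ therefore differs not only from the disk but from every other character variety, and the algebra $D(o_L,K)$ determines the subfield $L$ of $K$.

We deduce this from a description of all morphisms (Section 3). *If $K$ is not perfectoid and $X'$ has no multiplicative factor, then every morphism of varieties $X\to X'$ is uniquely the product of a homomorphism and a map with image in an affinoid.* For $L\ne\mathbb Q_p$, the self-maps of $\widehat o/K$ modulo maps of the second kind thus give back $o$.

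Over a perfectoid field we show (Section 4) that *a pointed twisted polydisk is determined by the Galois action on its reduction $\overline{\mathbb F}_p[[Z_1,\dots,Z_r]]$.* Together these results close the gap between the two halves of the theorem in [ST]: *$\widehat o/K$ is the open unit disk exactly when $\Omega$ lies in the completed maximal unramified extension of $K$.*

For discretely valued $K$, and for the classification over perfectoid $K$, no assumption on the field of definition of $W$ is needed. Over the remaining fields the theorem on morphisms can fail for transcendental $W$ (Section 5), and we leave the isomorphism problem for such $W$ open.

The proof of the theorem on morphisms has two inputs. One is that the $K$-points of $X'$ form a bounded set. We derive this in an Appendix from the fundamental exact sequence of $p$-adic Hodge theory. The other is that bounded functions on $X$ come from measures. For $\widehat o/L$ this question was studied by Ardakov and Berger ([AB]). It was settled by Berger, Sprang and Steingart for quadratic $L$ ([BSS]) and by Colović for all $L$ ([Col]). Here it serves only as a tool, and in Section 2 we adapt Colović's method to the generality we need.

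Our results may be compared with Chai's rigidity theorem for formal groups in characteristic $p$ ([Cha]), with Ducros' theorem that tame forms of open polydisks are polydisks ([Duc]), and with Fargues' theorem that a $p$-divisible rigid group is an open unit polydisk exactly when it comes from a formal group ([Far]).

## 1. Preliminaries on character varieties

Let $K\subseteq\mathbb C_p$ be a complete subfield with absolute Galois group $G_K$. Let $v$ be the valuation with $v(p)=1$, and let $\mathfrak m$ be the maximal ideal of $o_{\mathbb C_p}$. By the Ax–Sen–Tate theorem $K=\mathbb C_p^{G_K}$, and $K$ is the closure of the union of the finite extensions $F/\mathbb Q_p$ it contains. We use two standard facts on perfectoid, or deeply ramified, fields ([CG] §2, [GR] §6.6).

(P1) $K$ is not perfectoid if and only if the valuations $v(\mathfrak D_{F/\mathbb Q_p})$ of the differents of these fields $F$ are bounded.

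(P2) If $K$ is perfectoid, then $v(K^\times)$ is dense in $\mathbb R$, and $\operatorname{Tr}_{K'/K}(\mathfrak m_{K'})=\mathfrak m_K$ for every finite extension $K'/K$.

We write $K^{nr}\subseteq K^t$ for the completions of the maximal unramified and the maximal tamely ramified extension of $K$. The different of a tame extension has valuation less than $1$. So if $K$ is not perfectoid, neither is $K^t$.

Let $\mathbf B$ and $\mathbf B_1$ be the open unit disks around $0$ and $1$. For a free $\mathbb Z_p$-module $T$ of finite rank $d$, let $\widehat T_0\cong\mathbf B_1^d$ be the variety of all continuous characters of $T$, and put $\delta_t(\chi):=\chi(t)$. By Mahler's theorem, the Fourier transform identifies the $K$-valued measures on $T$ isometrically with the bounded functions on $\widehat T_0/K$.

A *pair* $(T,W)$ consists of such a $T$ and a $K$-subspace $W\subseteq\operatorname{Hom}_{\mathbb Z_p}(T,K)$ which separates the points of $T$. Its character variety is the smooth closed subgroup
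$$X=X(T,W):=\{\chi\in\widehat T_0:\ \log\chi\in W\}.$$
It contains all characters of finite order, so $X[p^n]$ has order $p^{nd}$. The map $\chi\mapsto\chi^{p^n}$ is a finite étale Galois covering of $X/\mathbb C_p$ with group $X[p^n]$. The curve $\widehat o$ belongs to $T=o$ and the line spanned by the inclusion $o\to K$.

A *morphism of pairs* is a linear map $\alpha:T'\to T$ with $W\circ\alpha\subseteq W'$. It induces the homomorphism $\widehat\alpha:X\to X'$, $\chi\mapsto\chi\circ\alpha$. We call a pair, or its variety,

- *algebraic* if $W$ is spanned by maps with values in a finite extension of $\mathbb Q_p$;
- *irrational* if $W\cap\operatorname{Hom}(T,\mathbb Z_p)=0$.

The following uniformization theorem combines [SW] Thm. B with [KS] Thm. C (see also [Far]). For $\widehat o$ it is [ST] Thm. 3.6.

**Theorem 1.1:** *The rigid group $X(T,W)/\mathbb C_p$ is the generic fibre of a $p$-divisible formal group over $o_{\mathbb C_p}$ of height $d$ and dimension $r=\dim W$. In particular it is isomorphic to $\mathbf B^r/\mathbb C_p$.*

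The $p$-divisible group in these references is connected in our case, because an étale quotient would give a nonzero element of $T$ killed by $W$.

**Lemma 1.2:** *Every pair is the direct sum of an irrational pair and copies of $(\mathbb Z_p,K)$. Accordingly $X=\mathbf B_1^a\times Y$ with $Y$ irrational.*

Proof: The submodule $V_0:=W\cap\operatorname{Hom}(T,\mathbb Z_p)$ is saturated. If $V_1$ is a complement, then $W=KV_0\oplus(W\cap KV_1)$. Take the dual decomposition of $T$. ∎

We call a morphism $b$ into $\widehat T_0$, or into $X$, *bounded* if its image lies in an affinoid. Equivalently, $\sup|\delta_t\circ b-1|<1$ for $t$ in a basis of $T$. The bounded morphisms from a given variety form a group under pointwise multiplication. This group contains the constant maps, and $\log b$ is bounded for every $b$ in it.

Finally, $\mathcal O(Y)=\mathcal O(Y/\mathbb C_p)^{G_K}$ for every closed subvariety $Y$ of an open polydisk over $K$ (compare [ST] §3). Hence a $G_K$-equivariant morphism over $\mathbb C_p$ between two such varieties is defined over $K$.

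## 2. Extension of bounded functions

The idea of [Col] is that, at suitable torsion points of high order, translation by a character of order $p$ agrees with a Galois automorphism. Tate's estimates then control this translation. One also needs to know that these points detect the supremum norm. In [Col] this rests on a theorem of Berger and on the action of $o$. We use an averaging argument instead, which works for all pairs.

For a function $g$ on $X/\mathbb C_p$ and a set $Y$ of points, put $v(g,Y):=\inf_{y\in Y}v(g(y))$. Choose a basis $w_1,\dots,w_r$ of $W$ with values in $p^2o_K$, and let
$$U:=\{\exp(x_1w_1+\dots+x_rw_r):\ |x_i|\le1\}.$$
This is an open subgroup of $X$ and a closed unit polydisk over $K$.

**Lemma 2.1:** *Every bounded function $g\ne0$ on $X/\mathbb C_p$ satisfies*
$$\liminf_{n\to\infty}\ p^{-nd}\sum_{\psi\in X[p^n]}v(g,\psi U)\ \le\ v(g,X).$$

Proof: In the coordinates of Thm. 1.1, let $B(s)$, for $s\in\mathbb Q_{>0}$, be the closed polydisk of radius $p^{-s}$ around the origin. It is a subgroup, and $v(\cdot,B(s))$ is a valuation. Define functions $N_ng$ on $X/\mathbb C_p$, and numbers $\phi_n(s)$, by
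$$N_ng(\chi^{p^n})=\prod_{\psi\in X[p^n]}g(\psi\chi),\qquad \phi_n(s):=p^{-nd}\,v(N_ng,B(s)).$$
Each $\phi_n$ is concave, nondecreasing, and at least $v(g,X)$.

Since $v(\cdot,U)$ is a valuation, the average in the statement equals $p^{-nd}v(N_ng,U^{p^n})$. The $x_i$ are local coordinates at the origin, so there is a constant $c$ with $B(n+c)\subseteq U^{p^n}$ for all $n$. The average is therefore at most $\phi_n(n+c)$.

Fix $s\le1$ so small that $X[p]\subseteq B(s)$. We have $N_{n+1}g(\chi^p)=\prod_{\zeta\in X[p]}N_ng(\zeta\chi)$, and $\chi\in B(s)$ implies $\chi^p\in B(2s)$. Hence $\phi_{n+1}(2s)\le\phi_n(s)$. The numbers $e_n:=\phi_n(2s)-\phi_n(s)$ thus satisfy
$$0\le e_{n+1}\le\phi_n(s)-\phi_{n+1}(s).$$
It follows that $\phi_n(s)\le\phi_0(s)$ and that $\sum e_n<\infty$. In particular $\liminf ne_n=0$. For large $n$, concavity gives
$$\phi_n(n+c)\le\phi_0(s)+(n+c)e_n/s.$$
So the lower limit in question is at most $\phi_0(s)=v(g,B(s))$. Now let $s\to0$. ∎

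The next lemma is a form of the estimates in [Tat] §3.1.

**Lemma 2.2:** *Suppose that $K$ is not perfectoid and contains $\mu_p$. There are real numbers $\beta_n\to1$ and, for large $n$, elements $\gamma_n\in G_K$ acting on $\mu_{p^n}$ by the power $1+p^{n-1}$, such that*
$$v(\gamma_nx-x)\ge\beta_n/(p-1)\qquad\text{for all }x\in o_{K(\mu_{p^n})}.$$

Proof: Let $F$ run through the finite extensions of $\mathbb Q_p(\mu_p)$ in $K$, and let $c$ bound $v(\mathfrak D_{F/\mathbb Q_p})$. Put $F_n:=F(\mu_{p^n})$ and $\beta_n(F):=v(\mathfrak D_{F_n/F_{n-1}})$ for $n\ge2$. This number equals $1$ for $F=\mathbb Q_p(\mu_p)$ and does not increase when $F$ grows. The different of $\mathbb Q_p(\mu_{p^n})/\mathbb Q_p$ has valuation at least $n-1$. So transitivity of the different gives
$$\sum_{i=2}^n(1-\beta_i(F))\le c.$$
The same bound holds for $\beta_i:=\inf_F\beta_i(F)$, whence $\beta_n\to1$.

If $\beta_n>0$, then every $F_n/F_{n-1}$ has degree $p$, so $\gamma_n$ exists. Hilbert's formula for the different says that
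$$\beta_n(F)=(p-1)\min_{x\in o_{F_n}}v(\gamma_nx-x).$$
The assertion follows by continuity. ∎

**Proposition 2.3:** *If $K$ is not perfectoid, then every bounded function on $X/K$ extends uniquely to a bounded function on $\widehat T_0/K$. The extension has the same supremum norm.*

Proof: A measure is determined by its values on the characters of finite order. This gives uniqueness. By uniqueness and Galois descent we may assume $K=K^t$. Let $A$ be the ring of functions on $X/K$ bounded by $1$.

Let $f\in A$ and $\zeta\in X[p]$. Write $t_\zeta$ for translation by $\zeta$, and put $g:=t_\zeta f-f$. If $\psi^{p^{n-1}}=\zeta$ and $u\in U(K)$, then $\gamma_n\circ(\psi u)=\zeta\psi u$, and so
$$g(\psi u)=(\gamma_n-1)\bigl(f(\psi u)\bigr).$$
The residue field of $K$ is infinite, so the points of $U(K)$ detect supremum norms on $U$. Hence $v(g,\psi U)\ge\beta_n/(p-1)$. These $\psi$ make up the proportion $p^{-d}$ of $X[p^n]$. If $g\ne0$, Lemma 2.1 now yields
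$$v(g,X)\ge(1-p^{-d})\,v(g,X)+p^{-d}/(p-1).$$
In all cases, therefore, $v(g,X)\ge1/(p-1)$.

Let $\eta$ be a primitive $p$-th root of unity. We have shown that $(t_\zeta-1)/(\eta-1)$ preserves $A$. This operator is killed by the polynomial with roots $(\eta^i-1)/(\eta-1)$, $0\le i<p$, and these roots are distinct modulo $\mathfrak m$. So $A$ is the direct sum of its eigenspaces under $X[p]$. Each eigenspace consists of the functions $\delta_t(\chi)h(\chi^p)$ with $h\in A$, for some $t\in T$. By iteration,
$$f(\chi)=\sum_t\delta_t(\chi)\,f_{t,n}(\chi^{p^n}),\qquad f_{t,n}\in A,$$
where $t$ runs through representatives of $T/p^nT$.

The function $F_n:=\sum_tf_{t,n}(1)\delta_t$ agrees with $f$ on $X[p^n]$. So the images of the $F_n$ in $o_K[T/p^nT]$ are compatible, and they define an $o_K$-valued measure $\mu$. The values $F_n(\chi)$ are Riemann sums for $\int\chi\,d\mu$. For $\chi\in X(\mathbb C_p)$ they also converge to $f(\chi)$, because $\chi^{p^n}\to1$ and the $f_{t,n}$ are integral power series in the coordinates of Thm. 1.1. The Fourier transform of $\mu$ is thus an extension of $f$ bounded by $1$. Since $|K^\times|$ is dense, scaling gives the equality of norms. ∎

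## 3. Morphisms between character varieties

Throughout this section we assume:

(H) *Either $K$ is discretely valued, or $K$ is not perfectoid and all pairs considered are algebraic.*

Morphisms between varieties are morphisms of rigid varieties over $K$. They need not respect the group laws.

**Proposition 3.1:** *If $X$ is irrational, then every morphism $\mathbf B^N\to X$ is bounded.*

Proof: After a translation, the morphism is given by power series $u_1,\dots,u_d\in o_K[[S_1,\dots,S_N]]$ with constant term $1$. It suffices to show that each $\log u_i$ is bounded. For then $u_i^{p^m}=\exp(p^m\log u_i)\equiv1\bmod p$ for large $m$, and hence $(u_i-1)^{p^m}\equiv0\bmod p$.

Suppose that $X$ is algebraic. The theorem in the Appendix, applied to $K^t$, shows that $\log u_i$ is bounded on $\mathbf B^N(K^t)$. These points detect supremum norms, since $K^t$ has dense value group and infinite residue field.

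Suppose that $K$ is discretely valued. It is finite over its maximal absolutely unramified subfield $K_0$. Choose $u_i'\in o_{K_0}[[S]]$ with constant term $1$ and with the same reduction as $u_i$. Then $\log u_i-\log u_i'$ is bounded. Put
$$E:=\{\lambda\in K_0^d:\ \textstyle\sum_i\lambda_i\log u_i'\text{ is bounded}\}.$$
Expanding in a basis of $K/K_0$, we see that $KE$ contains the annihilator of $W\subseteq K^d$. Let $\varphi$ act by Frobenius on $K_0$ and by $S_j\mapsto S_j^p$. Since $\varphi(u_i')\equiv(u_i')^p\bmod p$, the series $\varphi(\log u_i')-p\log u_i'$ is bounded. So $E$ is stable under Frobenius, and its reduced echelon basis lies in $\mathbb Q_p^d$. The annihilator of $E$ is then spanned by rational vectors and contained in $W$. It must be zero, and therefore $E=K_0^d$. ∎

**Lemma 3.2:** *Let $u$ be a function on $\widehat T_0$ with $|u|\le1$ and $u(1)=1$. Suppose that $|u(\chi\psi)-u(\chi)u(\psi)|\le\epsilon<1$ for all $\chi,\psi$. Then $|u-\delta_t|\le\epsilon$ for some $t\in T$.*

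Proof: Let $\mu$ be the measure belonging to $u$. Then $u(\chi\psi)$ is the Fourier transform of the image of $\mu$ under the diagonal map $T\to T\times T$. Hence
$$|\mu(C\cap D)-\mu(C)\mu(D)|\le\epsilon$$
for all compact open $C,D\subseteq T$. So every $\mu(C)$ is within $\epsilon$ of $0$ or of $1$, and the second case cannot occur for two disjoint sets. Since $\mu(T)=1$, it occurs for exactly one coset of each $p^nT$. These cosets are nested, and we take $t$ in their intersection. ∎

**Theorem 3.3:** *Let $X=X(T,W)$ and $X'=X(T',W')$, with $X'$ irrational. Every morphism $f:X\to X'$ is uniquely of the form*
$$f=\widehat\alpha\cdot b$$
*with a morphism of pairs $\alpha$ and a bounded morphism $b:X\to X'$.*

Proof: The logarithm maps $X(\mathbb C_p)$ onto $W\otimes_K\mathbb C_p$. Therefore:

$(*)$ A linear form on $\operatorname{Hom}(T,\mathbb C_p)$ which is bounded on $\log X(\mathbb C_p)$ vanishes on $W$.

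If $\widehat\alpha$ is bounded, then $(*)$ gives $W\circ\alpha=0$, and so $\alpha=0$. This proves uniqueness.

For existence we may assume $f(1)=1$. Fix a basis $t_j'$ of $T'$. By Prop. 2.3 the functions $\delta_{t_j'}\circ f$ extend to functions $u_j$ on $\widehat T_0$ with $|u_j|\le1$ and $u_j(1)=1$. These define a morphism $F:\widehat T_0\to\widehat T{}'_0$ extending $f$.

Let $\lambda$ be a linear form on $\operatorname{Hom}(T',K)$ which vanishes on $W'$. Consider the function
$$h:=\lambda(\log F)=\sum_j\lambda_j\log u_j$$
on $\widehat T_0$. It vanishes on $X$. We claim that it is additive.

For $y\in\operatorname{Hom}(T,K)$, let $\partial_y$ be the invariant derivation with $\partial_y\delta_t=y(t)\delta_t$. It preserves bounded functions, so $\partial_yh=\sum_j\lambda_j\,\partial_yu_j/u_j$ is bounded. For $w\in W$ the derivation $\partial_w$ is tangent to $X$. Thus $\partial_wh$ vanishes on $X$, and by the uniqueness in Prop. 2.3 it vanishes identically.

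For arbitrary $y$ we now get $\partial_w\partial_yh=\partial_y\partial_wh=0$. The $\partial_w$ span the tangent bundle of the geometrically connected variety $X$, so $\partial_yh$ is constant on $X$. By uniqueness again, it is constant on $\widehat T_0$. As $h(1)=0$, the function $h$ is a linear form in $\log\chi$. This proves the claim.

Since this holds for every $\lambda$, the morphism
$$(\chi,\psi)\longmapsto F(\chi\psi)F(\chi)^{-1}F(\psi)^{-1}$$
maps the polydisk $\widehat T_0\times\widehat T_0$ into $X'$. By Prop. 3.1 it is bounded. Lemma 3.2 then provides $t_j\in T$ with $\sup|u_j-\delta_{t_j}|<1$. Define $\alpha:T'\to T$ by $\alpha(t_j')=t_j$. Then $F(\chi)=(\chi\circ\alpha)\,b(\chi)$ with a bounded morphism $b:\widehat T_0\to\widehat T{}'_0$.

For $\chi\in X$ and $\lambda$ as above, the expression
$$\lambda((\log\chi)\circ\alpha)=-\lambda(\log b(\chi))$$
is bounded. By $(*)$ it is zero. Hence $\alpha$ is a morphism of pairs, and $b$ maps $X$ into $X'$. ∎

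**Theorem 3.4:** *The rigid varieties $X(T,W)$ and $X(T',W')$ are isomorphic over $K$ if and only if the pairs $(T,W)$ and $(T',W')$ are isomorphic.*

Proof: Only one direction needs an argument. Let $f:X\to X'$ be an isomorphism. Write $X=\mathbf B_1^a\times Y$ and $X'=\mathbf B_1^{a'}\times Y'$ as in Lemma 1.2, with projections $P:X\to Y$ and $P':X'\to Y'$.

A homomorphism $X\to Y'$ induced by a morphism of pairs factors through $P$. Indeed, the $a$ coordinate functions of the summand $\mathbb Z_p^a$ lie in $W$. They pull back to $\mathbb Z_p$-valued elements of the subspace defining $Y'$, and these are zero.

Write $g_1\sim g_2$ if $g_1g_2^{-1}$ is bounded. This relation is preserved by composition with any morphism on the right, and with any $\widehat\alpha$ on the left. By Thm. 3.3 there are morphisms of pairs $\alpha$ and $\beta$ with
$$P'\circ f\sim\widehat\alpha\circ P,\qquad P\circ f^{-1}\sim\widehat\beta\circ P'.$$
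Hence $P=P\circ f^{-1}\circ f\sim\widehat\beta\circ\widehat\alpha\circ P$. The uniqueness in Thm. 3.3 gives $\alpha\beta=1$, and by symmetry $\beta\alpha=1$. So the pairs of $Y$ and $Y'$ are isomorphic. Comparing dimensions gives $a=a'$. ∎

**Corollary 3.5:** *Let $K$ be any non-perfectoid field, and let $L,L'\subseteq K$ be finite extensions of $\mathbb Q_p$ with $L'\ne\mathbb Q_p$.*

*i. If $L'\not\subseteq L$, then every morphism $\widehat{o_L}\to\widehat{o_{L'}}$ over $K$ is bounded. If $L'\subseteq L$, then every such morphism has the form $\chi\mapsto\chi(c\,\cdot)|_{o_{L'}}\cdot b(\chi)$, with a unique $c\in o_L$ and a bounded $b$.*

*ii. The varieties $\widehat{o_L}/K$ and $\widehat{o_{L'}}/K$ are isomorphic only if $L=L'$. The same holds for the Fréchet $K$-algebras $D(o_L,K)$ and $D(o_{L'},K)$.*

*iii. For $L\ne\mathbb Q_p$, the automorphism group of the variety $\widehat o/K$ is $\Gamma\rtimes o^\times$, where $\Gamma$ consists of all maps $\chi\mapsto\chi\,b(\chi)$ with $b$ bounded.*

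Proof: A morphism of pairs $o_{L'}\to o_L$ is multiplication by an element $c\in o_L$ with $c\,o_{L'}\subseteq o_L$. This gives i. and the first part of ii.

By [ST] Thm. 2.3 we have $D(o_L,K)=\mathcal O(\widehat{o_L}/K)$. The functions $\delta_t-1$ are topologically nilpotent and generate a dense subalgebra. A continuous homomorphism between two such algebras therefore comes from a morphism of varieties, namely the one defined by the images of the $\delta_t$. This gives the second part of ii.

For iii., the map $f\mapsto c$ is multiplicative under composition. So it remains to see that every map $\chi\mapsto\chi\,b(\chi)$ is invertible. We may assume $b(1)=1$. In the coordinate of Thm. 1.1, the power series of $b$ has coefficients in $\mathfrak m$. Our map is thus congruent to the identity modulo $\mathfrak m$. It is invertible over $\mathbb C_p$, and the inverse descends to $K$. ∎

## 4. Twisted polydisks over perfectoid fields

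By a *twisted polydisk* we mean a closed subvariety $Y$ of an open polydisk over $K$, of any radii, together with a point $y\in Y(K)$, such that $Y/\mathbb C_p\cong\mathbf B^r/\mathbb C_p$ for some $r$. A character variety with its trivial character is an example. For character varieties the base point does not affect the isomorphism class, since we may translate.

Let $R(Y)$ be the ring of functions on $Y/\mathbb C_p$ bounded by $1$, and let $I$ be the ideal of those vanishing at $y$. In coordinates, $R(Y)=o_{\mathbb C_p}[[Z_1,\dots,Z_r]]$ and $I=(Z_1,\dots,Z_r)$. The group $G_K$ acts semilinearly on $R(Y)$. Its action on $R(Y)/I^i$ is continuous, since this module is a lattice in $\mathbb C_p\otimes_K\mathcal O_{Y,y}/\mathfrak m_y^i$. We obtain an action on the *reduction*
$$\overline R(Y):=\varprojlim_i R(Y)/(\mathfrak mR(Y)+I^i)\cong\overline{\mathbb F}_p[[Z_1,\dots,Z_r]],$$
whose maximal ideal we denote by $\overline I$.

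**Lemma 4.1:** *Let $K$ be perfectoid, and let $M$ be a finite free $o_{\mathbb C_p}$-module with a continuous semilinear $G_K$-action. Then $H^1_{cont}(G_K,\mathfrak mM)=0$.*

Proof: This is the averaging argument of [Tat] §3.2. Give $M[1/p]$ the norm with unit ball $M$. A continuous cocycle $c\neq0$ with values in $\mathfrak mM$ has supremum norm $\|c\|<1$, by compactness. Fix $\epsilon$ with $\max(\|c\|,|p|)<\epsilon<1$.

Choose an open normal subgroup $H$ on which $c$ has norm at most $|p|\,\|c\|$. By (P2), the fixed field of $H$ contains an element $x$ of trace $1$ with $|x|\le1/\epsilon$. Put $m:=\sum_g g(x)c_g$, where $g$ runs through representatives of $G_K/H$. Then $\|m\|\le\|c\|/\epsilon$, and the cocycle relation gives
$$\|c_\sigma+\sigma m-m\|\le(|p|/\epsilon)\,\|c\|\qquad\text{for all }\sigma\in G_K.$$
Iterating, we find that $c$ is the coboundary of an element of norm at most $\|c\|/\epsilon<1$. ∎

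**Theorem 4.2:** *Let $K$ be perfectoid, and let $Y$ and $Y'$ be twisted polydisks over $K$. Every $G_K$-equivariant local homomorphism of $\overline{\mathbb F}_p$-algebras $\overline\phi:\overline R(Y')\to\overline R(Y)$ is induced by a pointed morphism $Y\to Y'$ over $K$. In particular, $Y\cong Y'$ if and only if $\overline R(Y)$ and $\overline R(Y')$ are equivariantly isomorphic.*

Proof: Write $R=R(Y)$ and $R'=R(Y')$. We construct compatible equivariant homomorphisms $\phi_i:R'\to R/I^i$ which carry $I'$ into $I/I^i$ and reduce to $\overline\phi$ modulo $\overline I{}^i$. For $\phi_1$ we take evaluation at the base point.

Given $\phi_i$, consider its lifts to $R/I^{i+1}$ which reduce to $\overline\phi$ modulo $\overline I{}^{i+1}$. Such a lift amounts to choosing the coefficients of degree $i$ in the images of the coordinates, with prescribed residue classes. The lifts therefore form a principal homogeneous space under $\mathfrak mM$, where
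$$M:=\operatorname{Hom}_{o_{\mathbb C_p}}(I'/I'^2,\ I^i/I^{i+1}).$$
The group $G_K$ acts on this space continuously by conjugation. By Lemma 4.1 there is a fixed point $\phi_{i+1}$.

In the limit we obtain an equivariant morphism $Y/\mathbb C_p\to Y'/\mathbb C_p$, which descends to $K$. If $\overline\phi$ is an isomorphism, then the Jacobian determinant at the base point is a unit. The morphism is then invertible over $\mathbb C_p$, and its inverse descends as well. ∎

We will use the following remark twice. Consider finite dimensional $\overline{\mathbb F}_p$-vector spaces with a continuous semilinear $G_K$-action on which wild inertia acts trivially. On these, taking invariants is exact: one first averages over the inertia group and then applies Hilbert's Theorem 90. If all of inertia acts trivially, the invariants span the space.

**Corollary 4.3:** *Let $K$ and $X=X(T,W)\ne\widehat T_0$ be arbitrary. Then $X/K$ is isomorphic to an open unit polydisk if and only if $K$ is perfectoid and its inertia group acts trivially on $\overline R(X)$.*

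Proof: Let $f:X\to\mathbf B^r$ be an isomorphism with $f(1)=0$. Its components are invariant coordinates, so inertia acts trivially on $\overline R(X)$. Suppose that $K$ is not perfectoid. By Prop. 2.3, $f$ extends to a morphism $F:\widehat T_0\to\mathbf B^r$. The map $f^{-1}\circ F:\widehat T_0\to X\subseteq\widehat T_0$ is the identity on $X$, hence by uniqueness the identity on $\widehat T_0$. This contradicts $X\ne\widehat T_0$.

Conversely, by the remark we may choose an invariant basis of $\overline I/\overline I{}^2$ and lift it step by step to invariant coordinates of $\overline R(X)$. Now apply Thm. 4.2. ∎

For $\widehat o$ the action is explicit. Let $\mathcal G$ be a Lubin–Tate group over $o$, with coordinate $Z$ and period $\Omega$. Let $\tau:G_L\to o^\times$ describe the Galois action on the Tate module of the dual of $\mathcal G$. By [ST] §3 we have $R(\widehat o)=o_{\mathbb C_p}[[Z]]$, with
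$$\sigma(Z)=[\tau(\sigma)^{-1}](Z),\qquad\sigma(\Omega)=\tau(\sigma)\Omega,\qquad\log\delta_1=\Omega\log_{\mathcal G}(Z).$$
This gives the exact form of [ST] Lemmas 3.9 and 3.10.

**Corollary 4.4:** *Let $L\ne\mathbb Q_p$, and let $L\subseteq K\subseteq\mathbb C_p$ be any complete field.*

*i. $\widehat o/K\cong\mathbf B/K$ if and only if $\Omega\in K^{nr}$.*

*ii. The ideal of the trivial character in $\mathcal O(\widehat o/K)$ is principal if and only if $\Omega\in K^t$. In that case $\widehat o/K$ is isomorphic to the open disk of radius $|\Omega|$.*

Proof: Suppose that $f$ generates this ideal. It divides all $\delta_t-1$, so its only zero over $\mathbb C_p$ is a simple zero at the origin. As in [ST] Lemma 3.10, it follows that $f=ah$ with $a\in\mathbb C_p^\times$ and $h\in Z+Z^2o_{\mathbb C_p}[[Z]]$. Then $\sigma(h)=(a/\sigma a)\,h$.

If $\sigma$ lies in the wild inertia group, then $a/\sigma a\equiv1\bmod\mathfrak m$, so $\sigma$ acts trivially on $\overline R(\widehat o)$. Since $o$ acts faithfully on the special fibre of $\mathcal G$, this forces $\tau(\sigma)=1$. Thus $\Omega\in K^t$. If $\widehat o/K\cong\mathbf B/K$, we can choose $f$ with $|a|=1$. The argument then applies to the whole inertia group and gives $\Omega\in K^{nr}$.

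Conversely, let $\Omega\in K^t$. Then $Z$ is defined over $K^t$, so $\widehat o/K^t$ is a unit disk. By Cor. 4.3 the field $K^t$ is perfectoid, and hence so is $K$. Apply the remark above to the action $h\mapsto\tau(\sigma)\sigma(h)$ on the spaces $\overline I/\overline I{}^i$. The class of $Z$ in $\overline I/\overline I{}^2$ is invariant. It therefore lifts to a coordinate $\overline h$ of $\overline R(\widehat o)$ with $\sigma(\overline h)=\tau(\sigma)^{-1}\overline h$.

The coordinate $x/\Omega$ on the disk $\{|x|<|\Omega|\}$ transforms in the same way. By Thm. 4.2 this disk is isomorphic to $\widehat o/K$, and so the ideal is principal. If $\Omega\in K^{nr}$, then $|\Omega|\in|K^\times|$, and the disk is isomorphic to $\mathbf B/K$. ∎

## 5. Sharpness of the hypotheses

Let $\mathcal L$ be the set of series $\log u$ with $u\in1+Zo_{\mathbb C_p}[[Z]]$. It is a $\mathbb Z_p$-module, closed under coefficientwise limits, and the $m$-th coefficients of its elements lie in $m^{-1}o_{\mathbb C_p}$. It contains $p^2Zo_{\mathbb C_p}[[Z]]$. By the integrality of the Artin–Hasse exponential it also contains $\ell(aZ)$ for $a\in o_{\mathbb C_p}$, where
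$$\ell(Z):=\sum_{n\ge0}Z^{p^n}/p^n.$$
Both constructions below combine these series with the two-sided period sums familiar from [FF] Chap. 4.

**Proposition 5.1:** *Over every perfectoid field $K\subseteq\mathbb C_p$ there are two non-isomorphic algebraic pairs whose character varieties are isomorphic.*

Proof: Choose $L\subseteq K$ of finite degree $d\ge3$ over $\mathbb Q_p$. Let $\pi$ be a prime element, $e$ the ramification index, $q$ the order of the residue field, and $\alpha_1,\dots,\alpha_d$ a $\mathbb Z_p$-basis of $o$. For algebraic $c\in K$, consider the character varieties
$$Y:=\{u\in\mathbf B_1^d:\ \textstyle\sum_i\alpha_i\log u_i=0\},$$
$$X_c:=\{(u,\chi)\in\mathbf B_1^d\times\widehat o:\ \textstyle\sum_i\alpha_i\log u_i=c\log\chi(1)\}.$$
Their subspaces separate points, because the $\alpha_i$ are linearly independent over $\mathbb Q_p$. We have $X_0=Y\times\widehat o$. Fix $c\notin L$. Then the subspace of $X_c$ is not defined over $L$, so its pair is not isomorphic to that of $X_0$. We show that $X_c\cong X_0$ after multiplying $c$ by a power of $p$.

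We first construct a section of $X_c\to\widehat o$ over $\mathbb C_p$. Choose the coordinate on $\mathcal G$ with $\log_{\mathcal G}=\sum_nZ^{q^n}/\pi^n$. The $o$-module $o\mathcal L=\sum_i\alpha_i\mathcal L$ is closed under infinite sums $\sum_k\pi^{m_k}g_k$ with $0\le m_k\to\infty$. Let $\omega_j\in\mu_{q-1}$ be a basis of $\mathbb Z_p[\mu_{q-1}]$, with dual basis $\omega_j^*$ for the trace. For $a\in o_{\mathbb C_p}$, the module $o\mathcal L$ contains
$$\sum_j\omega_j^*\,\ell(\omega_jaZ)=\sum_n(aZ)^{q^n}/q^n.$$

Put $\rho:=q/\pi$. The open interval from $v(\rho)/(q-1)$ to $qv(\rho)/(q-1)$ has length $v(\rho)\ge2/e$. Fix a closed subinterval $J$ of length $1/e$. For a sequence $a=(a_k)_{k\in\mathbb Z}$ with $a_{k+1}^q=a_k$ and $v(a_0)\in J$, put
$$\Pi(a):=\sum_{k\in\mathbb Z}\rho^ka_k.$$
Then $o\mathcal L$ contains
$$\sum_{k\ge0}\rho^k\sum_n\frac{(a_kZ)^{q^n}}{q^n}=\sum_n\frac{Z^{q^n}}{\pi^n}\sum_{k\ge-n}\rho^ka_k.$$
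This differs from $\Pi(a)\log_{\mathcal G}$ by a series whose coefficients are bounded independently of $a$. So there is an $N$ with $p^N\Pi(a)\log_{\mathcal G}\in o\mathcal L$ for all such $a$.

By the choice of $J$, there is an $\epsilon>0$ with $v(\Pi(a)-a_0)\ge v(a_0)+\epsilon$ for all such $a$. Every nonzero element of $\mathbb C_p$ has the form $\pi^ma_0$ with $v(a_0)\in J$. By successive approximation, $c\Omega$ is therefore a sum $\sum_i\pi^{m_i}\Pi(a^{(i)})$ with $m_i\to\infty$. After multiplying $c$ by a power of $p$, we get
$$c\,\Omega\log_{\mathcal G}=\sum_i\alpha_i\log u_i\qquad\text{with }u_i\in1+Zo_{\mathbb C_p}[[Z]].$$
These $u_i$ define the desired section.

The section identifies $X_c/\mathbb C_p$ with $(Y\times\widehat o)/\mathbb C_p$ as a variety. Hence the special fibres of the formal groups of Thm. 1.1 form an exact sequence
$$0\to\overline Y\to\overline X_c\to\overline{\mathcal G}\to0$$
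of $p$-divisible groups over $\overline{\mathbb F}_p$. Replacing $c$ by $p^mc$ pulls this sequence back along multiplication by $p^m$ on $\overline{\mathcal G}$. The isogeny category is semisimple by the Dieudonné–Manin theorem, so for large $m$ the sequence splits.

The group $\overline{\mathcal G}$ is simple up to isogeny, of height $d$ and dimension $1$. The group $\overline Y$ has height $d$ and dimension $d-1\ne1$. Hence $\operatorname{Hom}(\overline{\mathcal G},\overline Y)=0$. The splitting is thus unique, and so it is $G_K$-equivariant. We obtain an equivariant isomorphism $\overline R(X_c)\cong\overline R(X_0)$, and Thm. 4.2 completes the proof. ∎

The second example uses a non-perfectoid field which contains nontrivial compatible systems of $p$-power roots. See [KT] for related phenomena.

**Proposition 5.2:** *There are a non-perfectoid field $K\subseteq\mathbb C_p$ and an irrational character variety $X$ over $K$ which admits an unbounded morphism $\mathbf B\to X$. So Prop. 3.1 and Thm. 3.3 fail if the word "algebraic" is dropped from* (H).

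Proof: Put $\varpi_0=p$, and define $\varpi_{i+1}$ by the Eisenstein equation
$$\varpi_{i+1}^p+\varpi_i^{i+1}\varpi_{i+1}=\varpi_i.$$
Let $K$ be the completion of the resulting tower. The different of its $i$-th step has valuation $(i+1)/p^i$. These numbers are summable, so $K$ is not perfectoid.

We have $\varpi_{i+1}^p=\varpi_i(1-\epsilon_i)$ with $v(\epsilon_i)>i/p^i$. For fixed $k$,
$$v\bigl((1-\epsilon_i)^{p^{i-k}}-1\bigr)\ge\min_{m\ge0}\,(m+ip^{-k-m})\longrightarrow\infty\qquad(i\to\infty).$$
So the limits $a_k:=\lim_i\varpi_i^{p^{i-k}}$ exist in $K$. They satisfy $a_{k+1}^p=a_k$ and $v(a_0)=1$. By shifting and taking powers, we obtain such sequences with $v(a_0)$ any positive element of $\mathbb Z[1/p]$.

For a sequence with $1\le v(a_0)<p^2/(p^2-1)$, put
$$c_n:=\sum_{k\in\mathbb Z}p^ka_{2k-n},\qquad g_a:=\sum_{n\ge0}c_nZ^{p^n}/p^n.$$
Then $v(c_0)=v(a_0)$. The series $g_a$ lies in $\mathcal L$, since it is congruent to $\sum_{k\ge0}p^k\ell(a_{2k}Z)$ modulo $p^2Zo_K[[Z]]$. As $c_{n+2}=pc_n$, it also lies in the $K$-span of
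$$\sum_nZ^{p^{2n}}/p^n\qquad\text{and}\qquad\sum_nZ^{p^{2n+1}}/p^n.$$
Every nonzero element of this span is unbounded on $\mathbf B$.

Three sequences with different values of $v(a_0)$ give series $g_a$ which are independent over $\mathbb Z_p$ but dependent over $K$. In their $\mathbb Z_p$-span, choose $\mathbb Z_p$-independent elements $g_1,\dots,g_m$ with a nontrivial relation $\sum\lambda_ig_i=0$ over $K$, and with $m$ minimal. Then $m\ge2$, and by minimality the $\lambda_i$ are independent over $\mathbb Q_p$. So the hyperplane $W=\{\sum\lambda_ix_i=0\}$ defines an irrational pair $(\mathbb Z_p^m,W)$. The tuple $(\exp g_i)_i$ is an unbounded morphism from $\mathbf B\cong\mathbf B_1$ to its variety. There is no nonzero morphism of pairs which could account for it. ∎

## Appendix. Rational points of character varieties

Here we prove the statement used in Prop. 3.1.

**Theorem:** *Let $K$ be non-perfectoid, and let $X=X(T,W)$ be algebraic and irrational. Then $\log X(K)$ is a bounded subset of $W$.*

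We first recall what we need from [Fon] and [FF]. Let $\xi$ generate the kernel of $\theta:A_{\inf}\to o_{\mathbb C_p}$. The ring $B_j:=B_{dR}^+/\xi^j$ is a $\mathbb Q_p$-Banach algebra with unit ball $A_j:=A_{\inf}/\xi^j$. The inclusion $\overline{\mathbb Q}_p\subseteq\mathbb C_p$ lifts uniquely to a $\mathbb Q_p$-algebra homomorphism into $B_j$.

Let $\mathbb U$ be the $\mathbb Q_p$-Banach space of sequences $\widetilde u=(u,u^{1/p},\dots)$ in $1+\mathfrak m$. The map $\widetilde u\mapsto\log[\widetilde u]\in B_j$ is continuous and linear, and $\theta(\log[\widetilde u])=\log u$. For $L$ of degree $n$ over $\mathbb Q_p$, extend it to an $L$-linear map
$$\iota_j:L\otimes_{\mathbb Q_p}\mathbb U\longrightarrow B_j.$$
In the notation of [FF] §4.4 one has $\mathbb U=B^{\varphi=p}$. Hence $L\otimes\mathbb U=B_L^{\varphi_L=q}$, and multiplication by a unit of $L^{nr}$ identifies this space with $B_L^{\varphi_L=\pi^n}$. The fundamental exact sequence ([FF] Thm. 6.4.1) reads
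$$0\to L\,t_L^n\to B_L^{\varphi_L=\pi^n}\to B_n\to0,$$
where $t_L$ is a uniformizer of $B_{dR}^+$. So $\iota_n$ is surjective with finite dimensional kernel, and $\iota_{n+1}$ is injective. By the open mapping theorem, $\iota_n$ is a topological isomorphism on a closed complement of its kernel. Consequently:

$(+)$ A subset of $L\otimes\mathbb U$ whose image under $\iota_{n+1}$ is bounded is itself bounded.

Proof of the theorem: Let $W$ be defined over $L\subseteq K$, of degree $n$ over $\mathbb Q_p$, and put $j:=n+1$. Let the integer $c$ bound the valuations of the differents in (P1). Consider the bounded subring $S:=A_j[\xi/p^{2c}]$ of $B_j$. The kernel of $\theta:S\to o_{\mathbb C_p}$ is $\mathfrak n:=(\xi/p^{2c})S$, and $\mathfrak n^j=0$.

We claim that $o_F\subseteq S$ for every finite extension $F$ of $\mathbb Q_p$ in $K$. Write $o_F=\mathbb Z_p[x]$, let $P$ be the minimal polynomial of $x$, and let $a\in A_j$ lift $x$. Then $P(a)\in\xi A_j$. Since $P'(x)$ divides $p^c$, there is an element $a'\in A_j$ with
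$$P'(a)\,a'\in p^c+\xi A_j\subseteq p^c(1+\mathfrak n).$$
Hence $P(a)/P'(a)^2\in\mathfrak n$. By Hensel's lemma, $P$ has a root in $a+\mathfrak n$. This root is the image of $x$ in $B_j$, which proves the claim.

Identify $T$ with $\mathbb Z_p^d$, and let $(u_1,\dots,u_d)\in X(K)$. Choose $u_i'\in1+\mathfrak m_F$, for some finite extension $F$ of $L$ in $K$, with $|\log u_i'-\log u_i|\le1$. Choose lifts $\widetilde u_i\in\mathbb U$ of the $u_i'$. By the claim, $[\widetilde u_i]/u_i'\in1+\mathfrak n$. Therefore
$$\log[\widetilde u_i]-\log u_i'\in\tfrac1{j!}S.$$

Let $\lambda\in o_L^d$ annihilate $W$. Then $\sum_i\lambda_i\log u_i'$ lies in $o_F\subseteq S$. It follows that
$$\iota_j\Bigl(\sum_i\lambda_i\otimes\widetilde u_i\Bigr)\in\tfrac1{j!}S.$$
By $(+)$, the element $\sum_i\lambda_i\otimes\widetilde u_i$ stays in a bounded subset of $L\otimes\mathbb U$ as our point runs through $X(K)$. Apply a $\mathbb Q_p$-linear form $\phi$ on $L$ to the first factor, and $\theta\circ\log[\,\cdot\,]$ to the second. We find that
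$$\sum_i\phi(\lambda_i)\log u_i$$
is bounded on $X(K)$.

A vector of $\mathbb Q_p^d$ orthogonal to all the vectors $(\phi(\lambda_i))_i$ is annihilated by every $\lambda$. It therefore lies in $W$, and so it is zero. Thus these vectors span $\mathbb Q_p^d$, and each $\log u_i$ is bounded on $X(K)$. ∎
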